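\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\V}{{\vee}}
\newcommand{\W}{{\wedge}}
\newcommand{\X}{{\times}}
\newcommand{\oo}{{\circ}}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\newenvironment{example}{\par\smallskip\noindent\textbf{Example.}\ }{\par\smallskip}

\begin{document}

\begin{center}
{\Large\bf Power sum meridians and the centre\\ of the Homfly algebra of mixed tangles}
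\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H_{n,p}$ be the Homfly skein of a rectangle with $n$ strings running one way and $p$ the other. It is a deformation of the walled Brauer algebra $B_{n,p}(\delta)$. Encircling the strings by an element of the skein $\CC$ of the annulus gives a central element of $H_{n,p}$.

We prove Morton's conjecture that every central element arises in this way, over the usual coefficient ring of Homfly skein theory. The same argument proves the conjecture of Sartori and Stroppel that the centre of the complex algebra $B_{n,p}(\delta)$ consists of the supersymmetric polynomials in the Jucys--Murphy elements, for every $\delta$. Meridians decorated by power sums provide a basis of the centre at each non-semisimple parameter, and lead to a description of the centre by congruences. We also show that both statements can fail when a quantum integer vanishes.
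\end{abstract}

\section{Introduction}

The Hecke algebra $H_n$ can be drawn as the Homfly skein of a rectangle crossed by $n$ strings, all running the same way. Its centre consists of the symmetric polynomials in the Murphy operators. This was proved for the symmetric group by Murphy \cite{Murphy}, and for the Hecke algebra over any ring by Francis and Graham \cite{FG}, confirming a conjecture of Dipper and James. Morton \cite{Morton} produced these central elements geometrically, by surrounding the strings with a meridian loop decorated by an element of the skein $\CC$ of the annulus.

Adding $p$ strings which run the opposite way gives the algebra $H_{n,p}$ of mixed tangles, also called the quantised walled Brauer algebra. Decorated meridians are still central, and Morton suggested in \cite{Morton} that they make up the whole centre. When over- and undercrossings are identified, $H_{n,p}$ becomes the walled Brauer algebra $B_{n,p}(\delta)$. Sartori and Stroppel \cite{SS} conjectured that its centre over $\mathbb C$ consists of the supersymmetric polynomials in the Jucys--Murphy elements, whatever the value of $\delta$.

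Jung and Kim \cite{JK} proved the second conjecture when the algebra is semisimple, and the first after extending scalars to a field of rational functions. Chavli, De Visscher, Parker, Salmon and Wilson \cite{CDPSW} proved the second for $p=1$ and all $\delta$. We know of no earlier proof in general. The difficulty lies at the non-semisimple parameters, where the centre has nilpotent elements which cannot be seen on any simple module.

We prove both conjectures for all $n$ and $p$. Theorem \ref{main} shows that, over any commutative ring in which the quantum integers are invertible, the centre of $H_{n,p}$ is generated by supersymmetric polynomials and its rank is independent of the parameters. The two conjectures are corollaries \ref{morton} and \ref{sartori}. Theorem \ref{congruences} says exactly which lists of eigenvalues belong to central elements. The condition on quantum integers cannot be dropped: theorem \ref{fail} gives central idempotents which are not supersymmetric polynomials, at roots of unity and in odd characteristic. So the theorem of Francis and Graham does not extend to mixed tangles in full.

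Our starting point is the use of power sum decorations by Morton and Manch\'on \cite[section 8]{MM}. They showed that the eigenvalue of a meridian decorated by the $m$th power sum is essentially a sum of $m$th powers, one for each cell of a partition, and they used this to recognise certain encircled diagrams as cables. Since every exponent $m$ is available, combinations of these meridians evaluate an arbitrary polynomial on the cells, and so can isolate a single diagonal. At a non-semisimple parameter this gives central elements $x_i$ of square zero, whose products fill out the centre.

The diagrams of caps which organise the calculation come from Brundan and Stroppel \cite{BS} and Cox and De Visscher \cite{CD}. The indecomposable objects of section \ref{objects}, and the shape of their endomorphism algebras, are known from \cite{BS,CW,Brundan}. We construct them directly, because we need to know how the meridians act on them. Our monomial basis is modelled on Khovanov's description of the centre of his arc ring \cite{Khovanov}.

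\subsection*{The organisation of the paper}

Section \ref{homfly} fixes the coefficient rings and recalls the structure of mixed tangles for generic parameters.

Section \ref{murphy} introduces the Murphy operators, and shows that their supersymmetric polynomials are decorated meridians.

In section \ref{beads} we localise at a prime of the coefficient ring, and use power sums to construct the elements $x_i$. Section \ref{objects} shows that they generate the endomorphisms of each indecomposable object.

Section \ref{centre} proves the main theorem and its corollaries, and section \ref{roots} treats vanishing quantum integers. Some examples are given in section \ref{examples}.

\section{Homfly skein theory}\label{homfly}

Write $q=s^2$, $z=s-s^{-1}$, $\{r\}=s^r-s^{-r}$ and $[r]=\{r\}/\{1\}\in\Z[s^{\pm1}]$. We consider framed oriented tangles, subject to three relations. A positive crossing minus the negative crossing is $z$ times their smoothing, a positive curl is $v^{-1}$, and a trivial loop is $\delta$. The coefficients lie in one of the rings
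\begin{align*}
\Lambda_0&=\Z[s^{\pm1},v^{\pm1},\delta]/(z\delta-v^{-1}+v),\\
\Lambda_1&=\Lambda_0\text{ with every $[r]$, $r\ge1$, inverted},\\
\Lambda&=\Z[s^{\pm1},v^{\pm1}]\text{ with every $\{r\}$, $r\ge1$, inverted},
\end{align*}
or in an algebra over them. The ring $\Lambda_0$ is free of rank $2$ over $\Z[s^{\pm1},\delta]$, and $\Lambda_0\subset\Lambda_1\subset\Lambda\subset\F=\mathbb Q(v,s)$. The ring $\Lambda$ is the one used in \cite{MM}. We keep $\Lambda_1$ as well because it allows $z=0$.

A \emph{word} is a finite sequence of letters $\up$ and $\dn$, and linear combinations of tangles are the maps between words. Two words with the same number of each letter are isomorphic, by a braid. Direct sums of words and images of idempotents will be called \emph{objects}. For an endomorphism $f$ we write $P(\hat f)$ for the Homfly polynomial of its closure, and $\dim Y=P(\widehat{1_Y})$.

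For a commutative $\Lambda_0$-algebra $R$ let $H_{n,p}(R)$ be the endomorphism algebra of $\up^n\dn^p$, and let $Z_{n,p}(R)$ be its centre. We assume $n+p\ge1$. When $s=v=1$ the algebra is $B_{n,p}(\delta)$.

A \emph{bipartition} is a pair of partitions $\nu=(\gl,\mu)$. The cell $x$ in row $i$ and column $j$ has content $c(x)=j-i$. The following facts are standard; see \cite{Turaev,KM,HM}, and \cite{Brundan} for an account in these terms.

\begin{theorem}\label{known}
\begin{enumerate}
\item The maps between two words form a free $\Lambda_0$-module, with one descending tangle for each oriented pairing of the end points. In $H_{n,p}$ the basis tangles with a string that turns back span an ideal $J$. It consists of the maps which factor through a sum of copies of $\up^{n-1}\dn^{p-1}$, and $H_{n,p}/J\cong H_n\otimes H_p$.
\item Over $\F$ every object is a sum of simple objects $V_\nu$, one for each bipartition, with $\End V_\nu=\F$. The object $V_\nu\otimes\up$ is the sum of the $V_{\nu'}$, each taken once, where $\nu'$ is obtained by adding a cell to $\gl$ or removing a cell from $\mu$. For $V_\nu\otimes\dn$ the roles of $\gl$ and $\mu$ are interchanged.
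\item The framing change acts on $V_\nu$ by the product of $v^{-1}q^{c(x)}$ over all the cells of $\gl$ and of $\mu$.
\item When $v=s^{-M}$ and $M$ is large, $\dim V_\nu$ is the quantum dimension of the $gl(M)$ module with highest weight $(\gl_1,\gl_2,\ldots,0,\ldots,-\mu_2,-\mu_1)$.
\end{enumerate}
\end{theorem}

Fix $n$ and $p$. For $0\le t\le\min(n,p)$ let $\Omega_t$ be the set of bipartitions with $|\gl|=n-t$ and $|\mu|=p-t$, and put $\Omega=\bigcup\Omega_t$. The simple summands of $\up^n\dn^p$ over $\F$ are the $V_\nu$ with $\nu\in\Omega$. We can therefore regard an element of $Z_{n,p}(\F)$ as a function on $\Omega$, given by its eigenvalues.

\section{Murphy operators and meridians}\label{murphy}

\subsection{Supersymmetric polynomials}

Add a new string on the right of a word, and let $\beta$ be the pure braid in which it passes once round all the other strings in the positive sense. Put $T=\beta$ if the new letter is $\up$, and $T=v^2\beta^{-1}$ if it is $\dn$. The \emph{Murphy operator} of the new string is
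\[X=(T-1)/z.\]
It is defined over $\Lambda_0$, as we see by switching crossings in $\beta^{\pm1}$ and using $v^2-1=-zv\delta$. It commutes with all tangles on the earlier strings.

In $H_{n,p}$ we get commuting elements $X_1,\ldots,X_n$ and $X'_1,\ldots,X'_p$, with corresponding $T_j$ and $T'_j$. When $s=v=1$ the elements $X_j$ and $-X'_j$ are the Jucys--Murphy elements of $B_{n,p}(\delta)$.

Define elements of $\Lambda_0$ by
\[a_i=(q^i-1)/z,\qquad b_i=(v^2q^i-1)/z,\qquad i\in\Z.\]
They satisfy
\begin{equation}\label{differences}
a_i-a_j=s^{i+j}[i-j],\quad b_i-b_j=v^2s^{i+j}[i-j],\quad b_i-a_j=q^jb_{i-j}.
\end{equation}
For any word let $G(u)$ be the product of $u-X$ over its letters $\up$, divided by the product of $u-X$ over its letters $\dn$, expanded as a series in $u^{-1}$.

\begin{lemma}\label{eigenvalues}
On the summand of $V_\nu\otimes\up$ or $V_\nu\otimes\dn$ given by adding or removing the cell $x$, the last Murphy operator acts by $a_{c(x)}$ if $x$ belongs to the first partition, and by $b_{-c(x)}$ if it belongs to the second. Consequently $G(u)$ acts on every summand $V_\nu$ of a word by
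\[G_\nu(u)=\prod_{x\in\gl}(u-a_{c(x)})\Big/\prod_{x\in\mu}(u-b_{-c(x)}).\]
\end{lemma}

\begin{proof}
The braid $\beta$ is the framing change of the whole word, divided by the framing changes of the old word and the new string. By theorem \ref{known} it acts by $q^{c(x)}$ when $x$ is added and by $v^2q^{-c(x)}$ when $x$ is removed. This gives the first statement. Now decompose a word one letter at a time. A cell which is added and later removed contributes two factors to $G(u)$ which cancel.
\end{proof}

The coefficients of $G(u)$ thus commute with all tangles over $\F$, hence over $\Lambda_0$ and every $\Lambda_0$-algebra $R$. Let $S_{n,p}(R)\subset Z_{n,p}(R)$ be the $R$-subalgebra which they generate. The coefficients are supersymmetric polynomials in the Murphy operators. Expanding $G'(u)/G(u)$ shows that $S_{n,p}(R)$ contains the power sums, and so contains
\begin{equation}\label{powersums}
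\Pi(f)=\sum_{j=1}^n f(X_j)-\sum_{j=1}^p f(X'_j)\qquad\text{for every } f\in R[u].
\end{equation}

\subsection{Meridians}

For $Y\in\CC$ let $\varphi_Y\in H_{n,p}$ be the identity tangle surrounded by a meridian decorated with $Y$. The map $Y\mapsto\varphi_Y$ is an algebra homomorphism into the centre. Over $\Lambda$ the skein $\CC$ contains a copy $\CC_+$ of the ring of symmetric functions. The complete symmetric functions $h_m$ and the power sums $P_m$ are related by $H(t)=\sum h_mt^m=\exp\sum P_mt^m/m$.

The eigenvalue of $\varphi_{P_m}-P(P_m)$ on $V_\nu$ is
\begin{equation}\label{meridian}
\{m\}\Big(v^{-m}\sum_{x\in\gl}q^{mc(x)}-v^m\sum_{x\in\mu}q^{-mc(x)}\Big).
\end{equation}
This is proved in \cite[section 8]{MM} when $\mu$ is empty, using \cite{Morton}, and in \cite{MS} in general. Reversing the meridian inverts $v$ and $s$ in (\ref{meridian}). By lemma \ref{eigenvalues} we can rewrite (\ref{meridian}) as
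\[\varphi_{P_m}=P(P_m)+\{m\}v^{-m}\Big(\sum T_j^m-\sum (T'_j)^m\Big).\]

\begin{lemma}\label{aremeridians}
Every element of $S_{n,p}(\Lambda)$ has the form $\varphi_Y$ with $Y\in\CC_+$.
\end{lemma}

\begin{proof}
Put $\Gamma(t)=\prod(1-tT_j)/\prod(1-tT'_j)=\sum\Gamma_mt^m$. Exponentiating the last formula gives
\begin{equation}\label{series}
\varphi_{H(t)}=P(H(t))\,\frac{\Gamma(v^{-1}s^{-1}t)}{\Gamma(v^{-1}st)}.
\end{equation}
We invert this equation as in \cite[section 4]{MM}. Multiply by $\Gamma(v^{-1}st)/P(H(t))$ and compare coefficients of $t^m$. This expresses $\{m\}\Gamma_m$ in terms of $\Gamma_0,\ldots,\Gamma_{m-1}$ and the $\varphi_{h_j}$. Since $\{m\}$ is invertible, every $\Gamma_m$ lies in the image of $\CC_+$. The same is then true of the coefficients of
\[G(u)=(u+z^{-1})^{n-p}\,\Gamma\big(1/(1+zu)\big).\qedhere\]
\end{proof}

\section{Beads and caps}\label{beads}

Fix a prime ideal $\fp$ of $\Lambda_1$, with local ring $\OO\subset\F$ and residue field $\kappa$. By (\ref{differences}) the $a_i$ are distinct in $\kappa$, and at most one of the $b_i$ lies in $\fp$. Until the remark at the end of section \ref{objects} we assume that $b_N\in\fp$, and we write $\eps=b_N$. Then $b_{i+N}=a_i+q^i\eps$.

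\subsection{Diagrams}

Represent $\nu=(\gl,\mu)$ by two sets of \emph{beads} on the integers,
\[\CA=\{\gl_i-i+1:i\ge1\},\qquad\CB=\{i-\mu_i-N:i\ge1\}.\]
Write $\CA_0,\CB_0$ for the beads of the empty bipartition. Tensoring with $\up$ moves one bead to a position one step to its right, not already occupied by a bead of the same set. Tensoring with $\dn$ moves one bead similarly to the left. By lemma \ref{eigenvalues}, a move between $i$ and $i+1$ has Murphy eigenvalue $a_i$ for a bead of $\CA$, and $a_i+q^i\eps$ for a bead of $\CB$.

Let $r_i$ be the number of cells of $\gl$ with content $i$, and $r'_i$ the number of cells of $\mu$ with content $-i-N$. In terms of indicator functions,
\begin{equation}\label{counts}
1_{\CA}(i)-1_{\CA_0}(i)=r_{i-1}-r_i,\qquad 1_{\CB}(i)-1_{\CB_0}(i)=r'_i-r'_{i-1}.
\end{equation}

Label an integer by $\V$ if it lies in $\CA$ only, by $\W$ if it lies in $\CB$ only, by $\X$ if it lies in both, and by $\oo$ if it lies in neither. The labels are $\V$ far to the left and $\W$ far to the right. Two bipartitions are in the same \emph{class} if they have $\X$ in the same positions and $\oo$ in the same positions. By (\ref{counts}) this happens exactly when they have the same numbers $r_i-r'_i$.

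Treat each $\W$ as an opening bracket and each $\V$ as a closing bracket, and join the matched pairs by \emph{caps}. Let $d(\nu)$ be the number of caps, which is finite, and let $L(\nu)$ be the set of their left-hand ends. To \emph{flip} a cap is to interchange its two labels. This reduces $|\gl|$ and $|\mu|$ by the same positive amount. Let $C(\nu)$ be the set of $2^{d(\nu)}$ bipartitions obtained by flipping any subset of the caps of $\nu$. They lie in the class of $\nu$, and $C(\nu)\subset\Omega$ when $\nu\in\Omega$.

\begin{lemma}\label{determined}
A bipartition is determined by its class and the set $L(\nu)$.
\end{lemma}

\begin{proof}
An unmatched $\W$ does not lie under a cap, so changing all of them to $\V$ leaves the matching unaltered. The resulting sequence depends only on the class and on $L(\nu)$, and hence so do the caps. The unmatched labels of $\nu$ read $\cdots\V\V\W\W\cdots$. The place where they change is fixed by the condition $|\CA\setminus\CA_0|=|\CA_0\setminus\CA|$.
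\end{proof}

\subsection{Isolating a diagonal}

\begin{lemma}\label{separate}
Regarded as an algebra of functions on $\Omega$, the algebra $S_{n,p}(\OO)$ contains the indicator function of each class. For each $i\in\Z$ it also contains the function
\[x_i(\nu)=\eps\,1_{\CB}(i).\]
\end{lemma}

\begin{proof}
Modulo $\fp$ we have $G_\nu(u)=\prod(u-a_i)^{r_i-r'_i}$. So if $\nu$ and $\nu'$ lie in different classes, some coefficient of $G$ takes values on them which differ by a unit. The ideals of functions in $S_{n,p}(\OO)$ vanishing at $\nu$ and at $\nu'$ are then comaximal. The Chinese remainder theorem gives the indicator functions.

The power sum combination (\ref{powersums}) takes the value
\[\Pi(f)(\nu)=\sum_j\big(r_jf(a_j)-r'_jf(a_j+q^j\eps)\big),\]
and only finitely many $j$ contribute as $\nu$ runs through $\Omega$. The polynomials $g_j=(u-a_j)(u-a_j-q^j\eps)$ are pairwise comaximal in $\OO[u]$. Choose $f$ congruent to $u-a_i$ modulo $g_i$, and to $0$ modulo $g_j$ for the other contributing $j$. Then $\Pi(f)(\nu)=-q^i\eps r'_i$. Thus each function $\eps r'_i$ lies in $S_{n,p}(\OO)$, and so does $x_i$ by (\ref{counts}).
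\end{proof}

Being polynomials in the coefficients of $G$, these elements act on every object over $\OO$ whose summands over $\F$ are indexed by $\Omega$. They commute with all maps between such objects.

\subsection{Quantum dimensions}

\begin{lemma}\label{dimension}
The element $\dim V_\nu$ is $\eps^{|\CA\cap\CB|-|\CA_0\cap\CB_0|}$ times a unit of $\OO$.
\end{lemma}

\begin{proof}
Fix $m>|N|+|\gl|+|\mu|$ and let $M$ be much larger. In Weyl's formula for $gl(M)$, separate the first $m$ and the last $m$ coordinates of the highest weight from those between. Up to a ratio of non-zero quantum integers independent of $M$, the quantum dimension is
\[\prod_{x\in\gl}[M-m+c(x)]\prod_{x\in\mu}[M-m+c(x)]\prod_{i,j=1}^m\frac{[M+\gl_i+\mu_j+1-i-j]}{[M+1-i-j]}.\]
By theorem \ref{known} we obtain $\dim V_\nu$ on replacing each $[M+k]$ by
\[(v^{-1}s^k-vs^{-k})/z=-v^{-1}s^kb_{-k}.\]
This is a unit of $\OO$ unless $k=-N$, when it is $\eps$ times a unit. The first two products are units, by the choice of $m$. In the third, the numerator has one factor $\eps$ for each solution of $\gl_i-i+1=j-\mu_j-N$, that is, for each element of $\CA\cap\CB$. The denominator has one for each element of $\CA_0\cap\CB_0$.
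\end{proof}

\section{Indecomposable objects}\label{objects}

Let $U$ be an object over $\OO$. The last Murphy operator on $U\otimes\up$ is annihilated by a product of distinct polynomials $g_j$. As these are comaximal, $U\otimes\up$ splits over $\OO$ into summands $U\up_j$, where $g_j$ annihilates the Murphy operator on $U\up_j$. Over $\F$ this summand collects the moves of a bead from $j$ to $j+1$. In the same way $U\dn_j$ collects the moves from $j+1$ to $j$.

\begin{lemma}\label{construct}
For every bipartition $\nu$ there is an object $U_\nu$ over $\OO$ such that
\begin{enumerate}
\item $U_\nu$ is a summand of $\up^{|\gl|}\dn^{|\mu|}$,
\item over $\F$ it is the sum of the $V_{\nu'}$ with $\nu'\in C(\nu)$, each taken once,
\item $P(\hat f)\in\eps^{d(\nu)}(\dim V_\nu)\,\OO$ for every $f\in\End U_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\gl|+|\mu|$, starting with the empty word. A non-empty $\nu$ has a removable cell, so it has one of the following pairs of labels in some adjacent positions $i,i+1$. The table shows the result $\nu^-$ of removing a cell there, and the letter which restores it.
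\[
\begin{array}{c|c|cccc|cc}
&\text{(a)}&\multicolumn{4}{c|}{\text{(b)}}&\multicolumn{2}{c}{\text{(c)}}\\ \hline
\nu&\W\V&\oo\V&\W\X&\X\V&\W\oo&\oo\X&\X\oo\\
\nu^-&\X\oo&\V\oo&\X\W&\V\X&\oo\W&\V\W&\V\W\\
\text{letter}&\up&\up&\up&\dn&\dn&\up&\dn
\end{array}
\]
Choose a pair of type (a) or (b) if there is one, and otherwise a pair of type (c). Put $U_\nu=U_{\nu^-}\up_i$ or $U_{\nu^-}\dn_i$, according to the letter. The first property is clear. Closing the last string turns $f\in\End U_\nu$ into an endomorphism of $U_{\nu^-}$ with the same closure, so
\begin{equation}\label{trace}
P(\hat f)\in\eps^{d(\nu^-)}(\dim V_{\nu^-})\,\OO.
\end{equation}

In case (a) the caps of $\nu$ are those of $\nu^-$ together with $(i,i+1)$. In each member of $C(\nu^-)$ either bead at $i$ can move, giving $\W\V$ and $\V\W$. This proves the second property. We have $d(\nu)=d(\nu^-)+1$, and $\dim V_{\nu^-}$ is $\eps\dim V_\nu$ times a unit by lemma \ref{dimension}. So (\ref{trace}) gives the third.

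In case (b) each member of $C(\nu^-)$ admits exactly one move of the required kind, which interchanges the labels at $i$ and $i+1$. This carries $C(\nu^-)$ onto $C(\nu)$. The number of caps and the number of labels $\X$ are unchanged, so (\ref{trace}) and lemma \ref{dimension} again give the third property.

In case (c) there are no pairs of type (a) or (b). Hence $\nu$ consists of labels $\V$, followed by a finite sequence of $\X$ and $\oo$, followed by labels $\W$. Neither $\nu$ nor $\nu^-$ has a cap. There is just one move, so $U_\nu$ becomes $V_\nu$ over $\F$. The algebra $\End U_\nu$ is then free of rank $1$, and so equals $\OO$. The third property follows.
\end{proof}

Write $\overline U$ for the reduction of an object $U$ to $\kappa$. The maps between two objects form a summand of a finite free $\OO$-module. They are therefore free, and commute with reduction.

\begin{theorem}\label{end}
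Let $\nu\in\Omega$. The products of distinct elements $x_i$ with $i\in L(\nu)$ form an $\OO$-basis of $\End U_\nu$, and
\[\End\overline U_\nu=\kappa[x_i:i\in L(\nu)]/(x_i^2).\]
On $\overline U_\nu$ we have $x_j=-x_i$ if $(i,j)$ is a cap of $\nu$, and $x_j=0$ if $j$ is not the end of a cap.
\end{theorem}

\begin{proof}
An endomorphism of $U_\nu$ is determined by its eigenvalues, which form a function on $C(\nu)$. On this set $x_i(x_i-\eps)=0$. We also have $x_i+x_j=\eps$ for a cap $(i,j)$, while $x_j$ is the constant $0$ or $\eps$ if $j$ is not the end of a cap. This gives the last statement, and a homomorphism from $\kappa[x_i:i\in L(\nu)]/(x_i^2)$ to $\End\overline U_\nu$.

The top monomial $w=\prod_{i\in L(\nu)}x_i$ takes the value $\eps^{d(\nu)}$ at $\nu$ and vanishes on the rest of $C(\nu)$. Hence $P(\hat w)=\eps^{d(\nu)}\dim V_\nu$. By the third property in lemma \ref{construct}, $w$ does not lie in $\fp\End U_\nu$.

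Every non-zero ideal of $\kappa[x_i]/(x_i^2)$ contains the top monomial, so our homomorphism is injective. Both algebras have dimension $2^{d(\nu)}$, so it is an isomorphism. Nakayama's lemma gives the basis over $\OO$.
\end{proof}

\begin{remark}
If no $b_N$ lies in $\fp$ then all the $a_i$ and $b_j$ are distinct in $\kappa$. The functions $G_\nu$ remain distinct modulo $\fp$, so $S_{n,p}(\OO)$ contains the indicator function of each $\nu\in\Omega$. Adding cells one at a time and splitting off the corresponding Murphy eigenvalue gives an object $U_\nu$ which becomes $V_\nu$ over $\F$. In this case we agree that $\nu$ forms a class by itself and has no caps. Lemmas \ref{determined} and \ref{construct} and theorem \ref{end} then hold with $d(\nu)=0$, and the next section applies to every prime $\fp$.
\end{remark}

\section{The centre}\label{centre}

For $\nu\in\Omega$ let $\zeta_\nu\in S_{n,p}(\OO)$ be the product of $\prod_{i\in L(\nu)}x_i$ with the indicator function of the class of $\nu$. For a function $f$ on $\Omega$ put
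\[\partial_\nu f=\sum_{\nu'\in C(\nu)}(-1)^{k(\nu')}f(\nu'),\]
where $k(\nu')$ is the number of caps flipped to obtain $\nu'$. When $f$ restricts to an element of $\End U_\nu$, the element $\eps^{-d(\nu)}\partial_\nu f$ is the coefficient of the top monomial in the basis of theorem \ref{end}.

Write $W_t=\up^{n-t}\dn^{p-t}$. Whenever $W_{t+1}$ is a non-empty word it is a summand of $W_t$, since a cup and a cap can be composed in a zigzag with one of its strings.

\begin{lemma}\label{lower}
The matrix $\big(\eps^{-d(\nu')}\partial_{\nu'}\zeta_\nu\big)_{\nu',\nu\in\Omega}$ is invertible over $\OO$, and the elements $\zeta_\nu$ are linearly independent in $H_{n,p}(\kappa)$.
\end{lemma}

\begin{proof}
By theorem \ref{end}, the $(\nu',\nu)$ entry vanishes in $\kappa$ unless $\nu$ and $\nu'$ are in the same class and $L(\nu)$ consists of one end of each cap of $\nu'$. In that case either $L(\nu)$ has a larger sum than $L(\nu')$, or the two sets are equal and $\nu=\nu'$ by lemma \ref{determined}. The diagonal entries are $1$. So the matrix is unitriangular over $\kappa$ when $\Omega$ is ordered by the sum of $L(\nu)$.

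Suppose that a $\kappa$-linear combination of the $\zeta_\nu$ vanishes on $W_0$. It then vanishes on every non-empty $W_t$. If some $W_t$ is empty the combination vanishes there too, because it acts by a scalar and commutes with a non-zero map to $W_0$. It therefore vanishes on every $\overline U_{\nu'}$. Taking coefficients of top monomials shows that the combination is trivial.
\end{proof}

\begin{lemma}\label{upper}
The dimension of $Z_{n,p}(\kappa)$ is at most $|\Omega|$.
\end{lemma}

\begin{proof}
We work over $\kappa$, and begin by listing the summands of $W_t$. Call an indecomposable summand of $W_t$ \emph{new} if it is not a summand of a sum of copies of $W_{t+1}$. The quotient $\End W_t/J=H_{n-t}\otimes H_{p-t}$ is split semisimple with $|\Omega_t|$ simple modules, since no quantum integer vanishes. So there are exactly $|\Omega_t|$ new summands up to isomorphism. For each of them the endomorphisms which factor through sums of copies of $W_{t+1}$ form an ideal of codimension $1$.

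Let $\nu\in\Omega_t$. The object $\overline U_\nu$ is a summand of $W_t$, and is indecomposable by theorem \ref{end}. Suppose that it is a summand of $\overline Y$, for an object $Y$ over $\OO$. Lift the inclusion and projection to $\OO$. Their composite is invertible in $\End U_\nu$, so $V_\nu$ is a summand of $Y$ over $\F$. It follows that $\overline U_\nu$ is new. It also follows that the $\overline U_\nu$ with $\nu\in\Omega_t$ are pairwise non-isomorphic, since $C(\nu)\cap\Omega_t=\{\nu\}$. They are therefore all the new summands.

A central element of $H_{n,p}(\kappa)$ acts on each summand of a sum of copies of $W_0$, and commutes with all maps between these. Let $t_0$ be the largest $t$ for which $W_t$ is a non-empty word. For $t\le t_0$ let $Z^t$ be the space of central elements which vanish on $W_t$, so that $Z^0=0$.

Take $\zeta\in Z^{t+1}$ with $t<t_0$, and $\nu\in\Omega_t$. The action of $\zeta$ on $\overline U_\nu$ annihilates an ideal of codimension $1$, which must be the maximal ideal. By theorem \ref{end} it is a multiple of the top monomial. If all these multiples are zero then $\zeta$ vanishes on every indecomposable summand of $W_t$. Hence $\dim Z^{t+1}/Z^t\le|\Omega_t|$.

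Finally, $Z_{n,p}(\kappa)/Z^{t_0}$ embeds in the centre of $\End W_{t_0}$. If $n\ne p$ this algebra is a Hecke algebra, whose centre has dimension $|\Omega_{t_0}|$. If $n=p$ it is $H_{1,1}$, of dimension $2=|\Omega_{n-1}|+|\Omega_n|$. Adding these bounds gives the result.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a commutative $\Lambda_0$-algebra in which $[r]$ is invertible for every $r\ge1$. Then
\[Z_{n,p}(R)=S_{n,p}(R)=Z_{n,p}(\Lambda_1)\otimes R,\]
and this is a projective $R$-module of rank $|\Omega|$.
\end{theorem}

\begin{proof}
By lemmas \ref{lower} and \ref{upper}, at each prime $\fp$ of $\Lambda_1$ the $\zeta_\nu$ form a basis of $Z_{n,p}(\kappa)$.

The centre is the kernel of the map which sends an element to its commutators with the basis tangles. This map of finite free modules over the Noetherian domain $\Lambda_1$ has the same rank over every residue field, so its cokernel is projective. Its kernel is then projective of rank $|\Omega|$ and commutes with every change of base. The submodule $S_{n,p}(\Lambda_1)$ spans this kernel over each residue field, and so equals it by Nakayama's lemma.
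\end{proof}

Combining this with lemma \ref{aremeridians} proves Morton's conjecture.

\begin{corollary}\label{morton}
Over $\Lambda$, or any commutative $\Lambda$-algebra, the map $Y\mapsto\varphi_Y$ sends $\CC_+$ onto the centre of $H_{n,p}$.
\end{corollary}

Taking $s=v=1$ proves the conjecture of Sartori and Stroppel.

\begin{corollary}\label{sartori}
Over a field of characteristic zero, and for every $\delta$, the centre of $B_{n,p}(\delta)$ consists of the supersymmetric polynomials in the Jucys--Murphy elements. Its dimension is $|\Omega|$.
\end{corollary}

We can also say which eigenvalues occur. Write $d^N(\nu)$ and $\partial_\nu^N$ to show the dependence of the caps on $N$.

\begin{theorem}\label{congruences}
A function $f:\Omega\to\Lambda_1$ lies in $Z_{n,p}(\Lambda_1)$ if and only if $\partial^N_\nu f$ is divisible by $b_N^{\,d^N(\nu)}$ for all $\nu\in\Omega$ and $N\in\Z$. The same holds over each local ring $\OO$ of $\Lambda_1$.
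\end{theorem}

\begin{proof}
Both conditions are local, so we work over $\OO$. If no $b_N$ lies in $\fp$ then every $\OO$-valued function satisfies both. Otherwise only the congruences for the one $N$ with $b_N\in\fp$ are relevant. The $\zeta_\nu$ form a basis of $Z_{n,p}(\OO)$. By lemma \ref{lower} the map $f\mapsto(\eps^{-d(\nu)}\partial_\nu f)_\nu$ is an automorphism of $\F^\Omega$ which carries $Z_{n,p}(\OO)$ onto $\OO^\Omega$.
\end{proof}

\section{Vanishing quantum integers}\label{roots}

Now let $k$ be a field with a homomorphism $\Lambda_0\to k$, in which some quantum integer vanishes. Let $\ell$ be the least positive integer with $[\ell]=0$. It is the order of $q$ if $q\ne1$, and the characteristic of $k$ if $q=1$. In $k$ we have $a_i=a_j$ exactly when $\ell$ divides $i-j$, and likewise for the $b_i$.

If no $b_N$ vanishes the problem reduces to the Hecke algebras, by a splitting of the kind used in \cite{CDDM}. We use the theorem of \cite{FG} that, over any commutative ring, the centre of $H_n$ consists of the symmetric polynomials in $X_1,\ldots,X_n$.

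\begin{theorem}\label{nonintegral}
If no $b_N$ vanishes in $k$ then $Z_{n,p}(k)=S_{n,p}(k)$.
\end{theorem}

\begin{proof}
We may take $k$ algebraically closed, and use induction on $\min(n,p)$. When this is $0$ the result is that of \cite{FG}, applied to $H_n$ or to the mirror image of $H_p$. Otherwise write $H=H_{n,p}(k)$. Since $b_0=-v\delta\ne0$, there is an idempotent $\eta$ with $H\eta H=J$ and $\eta H\eta\cong H_{n-1,p-1}(k)$.

In $H/J$ write $G=f/g$, with $f=\prod(u-X_j)$ and $g=\prod(u-X'_j)$. Here the eigenvalues of the $X_j$ are among the $a_i$ and those of the $X'_j$ are among the $b_i$. By (\ref{differences}) the resultant of $f$ and $g$ is invertible. So on a simple module annihilated by $\eta$ the series $G$ acts as a rational function with exactly $n$ zeros. On any other simple module it can be calculated in $H_{n-1,p-1}$, and has fewer. An idempotent of $S_{n,p}(k)$ therefore separates the two kinds of simple module, and splits $H$ as $J\times H/J$.

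The first factor is Morita equivalent to $\eta H\eta$, and induction applies to it. In the second, the condition that $gG$ is a polynomial gives $p$ linear equations for the coefficients of $g$. Their matrix is a Hankel matrix of coefficients of $G$, and its determinant is the resultant up to sign. This determinant is invertible in the finite dimensional subalgebra generated by the coefficients of $G$. Hence that subalgebra contains the coefficients of $g$ and of $f$. These generate the centre of $H_n\otimes H_p$ by \cite{FG}, since in this quotient the $X'_j$ are the mirror images of the Murphy operators of $H_p$, up to a common affine change.
\end{proof}

When some $b_N$ vanishes, supersymmetric polynomials need not even separate the blocks. A related phenomenon for the Brauer algebra in positive characteristic was observed in \cite{CDM}.

\begin{theorem}\label{fail}
Suppose that $\ell\ge3$ and that $b_N=0$ in $k$. Then for some $n$ and $p$ the algebra $H_{n,p}(k)$ has a central idempotent which does not lie in $S_{n,p}(k)$. If $z\ne0$ in $k$, this idempotent is not a linear combination of decorated meridians.
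\end{theorem}

\begin{proof}
Let $\fp$ be the kernel of $\Lambda_0\to k$. Describe a bipartition by $\CA$ and $\CA'=\Z\setminus\CB$. Adding a cell to $\gl$ or $\mu$ moves a bead of $\CA$ or $\CA'$ one step to the right. We call the residue classes modulo $\ell$ \emph{runners}.

Let $\CA$ consist of all $j\le-5$, together with the next five integers on runner $0$. Let $\CA'$ consist of all $j\le-N-5$, together with the next five integers on runner $1$. This defines a bipartition $\nu=(\gl,\mu)$, and we put $n=|\gl|$ and $p=|\mu|$. No bead has a gap to its left on the same runner, so $\gl$ and $\mu$ are $\ell$-cores. The right-hand end of a cap lies in both $\CA$ and $\CA'$, and has a gap of each to its left. It would have to lie on runner $0$ and on runner $1$. So $\nu$ has no caps, and this remains true when $N$ is replaced by any $M\equiv N\pmod\ell$.

We claim that the central idempotent $1_\nu$ of $H_{n,p}(\F)$ is defined over $(\Lambda_0)_\fp$. This ring is a Cohen--Macaulay domain, so it is enough to check the claim at each prime $\fq\subset\fp$ of height $1$.

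Suppose first that $\fq$ contains no quantum integer. If $b_M\in\fq$ then $M\equiv N\pmod\ell$, so $d^M(\nu)=0$. Moreover $\partial^M_{\nu'}1_\nu=0$ for $\nu'\ne\nu$, because $\nu\in\Omega_0$. Theorem \ref{congruences} shows that $1_\nu$ is defined at $\fq$.

Suppose instead that $[r]\in\fq$. Then $\fq$ meets $\Z[s^{\pm1},\delta]$ in the prime generated by an irreducible factor of $[r]$. Modulo $\fq$ we have $z\ne0$, with $s$ algebraic and $\delta$ transcendental over $\mathbb Q$, so no $b_M$ vanishes. The reduction of $G_{\nu'}$ modulo $\fq$ therefore determines the multiset of contents modulo $\ell$ of each partition in $\nu'$. An $\ell$-core is the only partition with its multiset. So $G_{\nu'}\not\equiv G_\nu$ for $\nu'\ne\nu$, and the Chinese remainder theorem shows that $1_\nu$ is defined at $\fq$. This proves the claim.

Next we find $\nu_1\ne\nu$ in $\Omega$ with $G_{\nu_1}\equiv G_\nu$ modulo $\fp$. In each of $\CA$ and $\CA'$, move the last bead of runner $0$ and the last bead of runner $1$ to the first two gaps of runner $2$. The size of $\gl$ drops by at least
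\[(4\ell-4)+(-4-\ell)-(\ell-5)-(2\ell-5)=2,\]
and the same estimate holds for $\mu$. Both drops are congruent to $-3$ modulo $\ell$. Make them equal by sliding a last bead to the right along its runner, in the set with the larger drop. The result is a bipartition $\nu_1\in\Omega_t$ with $t>0$.

Sum the numbers $r_i$ over each runner. By (\ref{counts}), the change in these sums is determined by the change in the number of beads on each runner and the change in size. The same formula applies to the $r'_i$ and $\CA'$. So the sums of $r_i-r'_i$ over the runners are the same for $\nu$ and $\nu_1$, and $G_{\nu_1}\equiv G_\nu$ modulo $\fp$.

Choose non-zero finitely generated $H_{n,p}((\Lambda_0)_\fp)$-submodules of the simple modules indexed by $\nu$ and $\nu_1$, and tensor them with $k$. The resulting modules are non-zero by Nakayama's lemma. Each element of $S_{n,p}(k)$ acts on both by the same scalar, while $1_\nu$ acts as $1$ on the first and $0$ on the second. So $1_\nu\notin S_{n,p}(k)$.

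Finally let $z\ne0$. The skein of the annulus is generated by Turaev's closed braids $A_m$ and their reverses, and $1+z\sum A_mt^m=H(st)/H(s^{-1}t)$; see \cite{MM}. By (\ref{series}), $z\varphi_{A_m}$ is a polynomial over $\Lambda_0$ in the coefficients of $\Gamma$. For the reversed braids the same holds with each $T_j$ and $T'_j$ replaced by its inverse. The eigenvalues of these series on our two modules are determined by $G_\nu$ and $G_{\nu_1}$ modulo $\fp$. So every decorated meridian also acts on both by the same scalar.
\end{proof}

\begin{remark}
Clearing denominators in $1_\nu$ shows that Morton's conjecture becomes false if $\Lambda$ is replaced by the ring in which only $z$ is inverted. Theorems \ref{main}, \ref{nonintegral} and \ref{fail} decide, for every field and choice of parameters with one exception, whether $Z_{n,p}=S_{n,p}$ for all $n$ and $p$. The exception, which we have not settled, is $\ell=2$ with some $b_N=0$.
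\end{remark}

\section{Examples}\label{examples}

We end with three small cases, all with $N=0$ and $\eps=-v\delta$.

\begin{example}
The algebra $H_{1,1}$ has basis $1,e$, where $e$ is the cup and cap and $e^2=\delta e$. The bipartition $((1),(1))$ has the single cap $(0,1)$, and $x_0=X'_1=v(e-\delta)$. When $\delta=0$ this element vanishes on the only simple module, but it spans the radical of the centre.
\end{example}

\begin{example}
For $n=p=2$ the set $\Omega$ has six elements. The bipartitions $((2),(2))$ and $((1,1),(1,1))$ have no caps, and each is alone in its class in $\Omega$. The other four have the following labels in positions $-1,0,1,2$.
\[
\begin{array}{c|cccc}
\nu&(\emptyset,\emptyset)&((1),(1))&((2),(1,1))&((1,1),(2))\\ \hline
\text{labels}&\V\V\W\W&\V\W\V\W&\V\W\W\V&\W\V\V\W\\
L(\nu)&\emptyset&\{0\}&\{1\}&\{-1\}
\end{array}
\]
Each has at most one cap, so any product of two of the $x_i$ vanishes when $\delta=0$. The centre of the complex algebra $B_{2,2}(0)$ is therefore
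\[\mathbb C\times\mathbb C\times\mathbb C[x_{-1},x_0,x_1]/(x_{-1},x_0,x_1)^2.\]
\end{example}

\begin{example}
Tying all the strings in a framed knot $K$ gives a central element. Its eigenvalue $f(\nu)$ is the Homfly satellite invariant of $K$ coloured by $\nu$, divided by that of the unknot. By corollary \ref{morton} this element is a decorated meridian with coefficients in $\Lambda$.

Write $f_\gl$ for $f(\gl,\gl)$. The bipartition $((2,2),(2,2))$ has labels $\W\W\V\V$ and two nested caps, so theorem \ref{congruences} gives
\[f_{(2,2)}-f_{(2,1)}-f_{(1)}+1\equiv0\pmod{(v^2-1)^2}\]
in $\Lambda$, for every $K$. For the unknot with one positive curl the left-hand side is $v^{-8}-v^{-6}-v^{-2}+1=(1-v^{-2})(1-v^{-6})$.
\end{example}

\end{document}
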